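\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tow}{\operatorname{tow}}

\begin{document}
\title{Destruction of Lagrangian tori far from integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an exact symplectic twist map of $\T^n\times\R^n$, not necessarily close to an integrable one. We extend Mather's theorem on the destruction of Liouville invariant circles to $n\geq2$, for invariant Lagrangian graphs with bounded mean motion. These include all graphs on which the dynamics is topologically conjugate to a translation. For $\omega$ in an explicit dense $G_\delta$ subset of $\R^n$, a $C^\infty$-generic potential leaves no such torus with rotation vector $\omega$. When $n=2$, this holds for every simultaneously Liouville $\omega$. In every dimension it holds for every non-Diophantine $\omega$, if we consider tori whose semi-conjugacy to the translation is H\"older continuous at one point or more. As an application, we obtain a generic Denjoy theorem for Lagrangian tori.
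\end{abstract}
\maketitle

\section{Introduction}
An invariant Lagrangian graph of a symplectic twist map is a torus filled with action-minimizing orbits. It is the counterpart in higher dimension of an invariant circle of the cylinder. KAM theory produces such tori, with Diophantine rotation vectors, which survive all small smooth perturbations. In the opposite direction, Mather \cite{M88} proved that for a Liouville number $\omega$, \emph{every} smooth twist map of the cylinder is a $C^\infty$ limit of maps without an invariant circle of rotation number $\omega$. Forni \cite{Fo} obtained an analytic version for a smaller class of numbers. Mather's proof uses the ordering of minimal configurations, through his modulus of continuity for the Peierls barrier \cite{M87}.

This ordering is lost in higher dimension. Bessi \cite{Be}, Cheng and Wang \cite{CW} and Wang \cite{W} destroy the tori with a given rotation vector, in the $C^\infty$ topology when the vector is Liouville, but they perturb an integrable system. For non-integrable maps, Arnaud, Massetti and Sorrentino \cite{AMS} proved the fragility of tori made of periodic points. To our knowledge, no analogue of Mather's theorem for general twist maps and non-resonant rotation vectors was known for $n\geq 2$.

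In this paper we prove such a theorem for tori with bounded mean motion, a condition that is automatic for $n=1$. Three cases are treated: all $n$ and a dense $G_\delta$ set of rotation vectors; $n=2$ and all simultaneously Liouville vectors; all $n$ and all Liouville vectors, provided the semi-conjugacy to the translation is H\"older at some point. In the last case the arithmetic condition is optimal. We do not settle the remaining case of a general Liouville vector and a torus without such a semi-conjugacy, and we say nothing about tori with unbounded mean motion.

The proof does not construct the perturbation. We suppose that the torus exists for an open set of potentials, and show that for one of them every orbit becomes $\eta$-dense in a time polynomial in $1/\eta$. This is then played against the resonances of $\omega$.

Section 2 collects the variational properties of invariant graphs, and Section 3 proves the polynomial density estimate. The main results, Theorems \ref{main1} and \ref{main2}, are in Section 4. Section 5 contains two applications.

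We write $\T^n=\R^n/\Z^n$ and identify functions on $\T^n$ with periodic functions on $\R^n$. For $v\in\R^d$, $|v|$ is the Euclidean norm and $\|v\|$ is the distance from $v$ to $\Z^d$. Balls $B(z,\eta)$ are open. The norm of the Sobolev space $H^s(\T^n)$ is $\|\cdot\|_s$. A subset of $C^\infty(\T^n)$ is \emph{residual} if it contains a countable intersection of open dense sets. Such a set is dense.

\subsection{Symplectic twist maps}
Throughout the paper we fix a $C^2$ function $h:\R^n\times\R^n\to\R$ with the following properties.
\begin{enumerate}
\item[(H1)] $h(x+m,x'+m)=h(x,x')$ for all $m\in\Z^n$.
\item[(H2)] $h(x,x')/|x'-x|\to+\infty$ as $|x'-x|\to\infty$.
\item[(H3)] The maps $x'\mapsto\partial_1h(x,x')$ and $x\mapsto\partial_2h(x,x')$ are diffeomorphisms of $\R^n$.
\end{enumerate}
For a \emph{potential} $V\in C^2(\T^n)$ put $h_V(x,x')=h(x,x')+V(x)$. The relations
\begin{equation}\label{gen}
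y=-\partial_1h_V(x,x'),\qquad y'=\partial_2h_V(x,x')
\end{equation}
define a $C^1$ diffeomorphism $F_V:(x,y)\mapsto(x',y')$ of $\R^n\times\R^n$. It is the lift of an exact symplectic twist map $f_V$ of $\T^n\times\R^n$. With $F=F_0$, we have $F_V(x,y)=F(x,y+\nabla V(x))$.

\subsection{Liouville vectors}
Let $\tow(0)=1$ and $\tow(j+1)=e^{\tow(j)}$.
\begin{defn}
A vector $\omega\in\R^n$ is called
\begin{enumerate}
\item \emph{Diophantine} if there are $\gamma,\tau>0$ with $\|k\cdot\omega\|\geq\gamma|k|^{-\tau}$ for all $k\in\Z^n\setminus\{0\}$, and \emph{Liouville} otherwise;
\item \emph{simultaneously Liouville} if for every $N\geq1$ there is an integer $q\geq2$ with $\|q\omega\|<q^{-N}$;
\item \emph{tower Liouville} if for every integer $N\geq1$ there is $k\in\Z^n\setminus\{0\}$ with
$$\|k\cdot\omega\|<1/\tow(N\lceil|k|\rceil).$$
\end{enumerate}
\end{defn}
For each $N$, the conditions in (2) and (3) define open sets containing $\Q^n$. Hence both classes are dense $G_\delta$ sets. Every resonant vector is tower Liouville.

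\section{Invariant tori and minimal action}
\subsection{Invariant Lagrangian graphs}
An \emph{invariant Lagrangian graph} of $f_V$ is a set
$$\Gamma=\{(x,c+\nabla u(x)):x\in\R^n\},\qquad c\in\R^n,\quad u\in C^1(\T^n),$$
such that $F_V(\Gamma)=\Gamma$. In the coordinate $x$, the restriction of $F_V$ to $\Gamma$ is a homeomorphism $g$ of $\R^n$ which commutes with integer translations. We call $g$ \emph{the map of} $\Gamma$. Invariant measures and minimality refer to the homeomorphism it induces on $\T^n$.

\begin{defn}
$\Gamma$ is an \emph{$(\omega,D)$-torus} if
\begin{equation}\label{bmm}
|g^t(x)-x-t\omega|\leq D\qquad\text{for all }x\in\R^n,\ t\geq0.
\end{equation}
It is an \emph{$\omega$-torus} if this holds for some $D$. We denote by $\cT_D(\omega)$ the set of $V\in C^2(\T^n)$ for which $f_V$ has an $(\omega,D)$-torus.

A \emph{semi-conjugacy} of $\Gamma$ is a continuous map $\Phi:\R^n\to\R^n$ such that $\Phi-\mathrm{id}$ is periodic and $\Phi\circ g=\Phi+\omega$.
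\end{defn}

Condition \eqref{bmm} is known as bounded mean motion; see \cite{J}. It holds with $D=2\max|\Phi-\mathrm{id}|$ when there is a semi-conjugacy. In particular, it holds whenever the dynamics on the torus is topologically conjugate to a translation. For $n=1$, every invariant graph with rotation number $\omega$ is an $(\omega,1)$-torus.

The next two lemmas go back to Herman \cite{H}. We include the proofs in the form we need.

\begin{Lem}\label{calib}
Let $\Gamma$ be an $\omega$-torus of $f_V$. There is $\beta\in\R$ such that
\begin{equation}\label{cal}
h_V(x,x')\geq\beta+c\cdot(x'-x-\omega)+u(x')-u(x)\qquad\text{for all }x,x'\in\R^n,
\end{equation}
with equality exactly when $x'=g(x)$.
\end{Lem}
\begin{proof}
Let $\tilde h(x,x')=h_V(x,x')-c\cdot(x'-x-\omega)-u(x')+u(x)$. By (H2), $\tilde h(x,\cdot)$ has a minimum. At a minimum point $x'$,
$$\partial_2h(x,x')=c+\nabla u(x')=\partial_2h(g^{-1}(x'),x').$$
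So $x'=g(x)$ by (H3).

Put $b(x)=\tilde h(x,g(x))$. By \eqref{gen}, $\partial_1\tilde h(x,g(x))=0$. Hence $b(z)\leq\tilde h(z,g(x))=b(x)+o(|z-x|)$, uniformly in $x$ by periodicity. Exchanging $x$ and $z$ shows that $\nabla b=0$, so $b$ is a constant $\beta$.
\end{proof}

\begin{Lem}\label{compact}
\begin{enumerate}
\item For every $R$ there is $\Lambda\geq1$ with the following property. If $\|V\|_{C^2}$, $|\omega|$ and $D$ are at most $R$, then for every $(\omega,D)$-torus of $f_V$ we have $|c|\leq\Lambda$, and $u$, $\nabla u$, $g$ are $\Lambda$-Lipschitz.
\item Let $V_j\to V$ in $C^2$ and $\omega_j\to\omega$, and let $g_j$ be the map of an $(\omega_j,D)$-torus of $f_{V_j}$. Then a subsequence of $(g_j)$ converges uniformly to the map of an $(\omega,D)$-torus of $f_V$. In particular, $\cT_D(\omega)$ is closed in $C^2(\T^n)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $|g(x)-x|\leq2R$, the function $c+\nabla u(x)=-\partial_1h_V(x,g(x))$ is bounded in terms of $R$, and so is its mean $c$. By \eqref{cal}, both functions
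$$z\mapsto h_V(z,g(x))+c\cdot z+u(z),\qquad z\mapsto h_V(g^{-1}(x),z)-c\cdot z-u(z)$$
are minimal at $z=x$. Therefore
$$|u(z)-u(x)-\nabla u(x)\cdot(z-x)|\leq C(R)|z-x|^2\qquad\text{for }|z-x|\leq1,$$
which gives a Lipschitz bound for $\nabla u$. The bound for $g$ follows, because $g(x)$ is the first component of $F(x,c+\nabla u(x)+\nabla V(x))$.

(2) By (1) and the Arzel\`a--Ascoli theorem, the functions $c_j+\nabla u_j$ converge uniformly to some $c+\nabla u$ along a subsequence. The limit graph is mapped into itself by $F_V$ and by $F_V^{-1}$. Its map $g$ is the uniform limit of the $g_j$, and \eqref{bmm} passes to the limit.
\end{proof}

\subsection{The minimal average action}
Fix $\omega$ and $D$. Let $V,V'\in\cT_D(\omega)$, and choose a torus for each, with constants $\beta,\beta'$ in \eqref{cal}. Let $\mu$ be an invariant probability measure of the first torus. By \eqref{bmm}, $\int(g(x)-x-\omega)\,d\mu=0$. Integrating the two inequalities \eqref{cal} at the pairs $(x,g(x))$, we get
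$$\int h_V(x,g(x))\,d\mu=\beta,\qquad\int h_{V'}(x,g(x))\,d\mu\geq\beta'.$$
Taking $V'=V$ shows that $\beta$ does not depend on the torus. We denote it by $\beta(V)$. It is the value at $\omega$ of Mather's minimal average action \cite{M91}. In general we obtain
\begin{equation}\label{upper}
\beta(V')\leq\beta(V)+\int(V'-V)\,d\mu.
\end{equation}
Thus $\beta$ is nondecreasing, and $1$-Lipschitz for the uniform norm.

For a \emph{segment} $\bx=(x_0,\dots,x_T)$ of points of $\R^n$, with $T\geq1$, put
$$h_V(\bx)=\sum_{t=0}^{T-1}h_V(x_t,x_{t+1}),\qquad\Delta(\bx)=|x_T-x_0-T\omega|+\|x_T-x_0\|.$$
Summing \eqref{cal} gives
\begin{equation}\label{lower}
h_V(\bx)\geq T\beta(V)-\Lambda\Delta(\bx)\qquad\text{for every segment }\bx.
\end{equation}
If $\bx$ is an orbit segment on an $(\omega,D)$-torus of $f_V$, then also
\begin{equation}\label{orbit}
h_V(\bx)\leq T\beta(V)+\Lambda\Delta(\bx),\qquad\Delta(\bx)\leq D+\sqrt n.
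\end{equation}

\section{Persistent tori}
The following proposition takes the place of the ordering of minimal configurations. It holds for every $\omega$.

\begin{Pro}\label{key}
Let $\cZ\subseteq\cT_D(\omega)$ be closed in $C^2(\T^n)$, and suppose that $\cZ$ contains a non-empty open subset of $C^\infty(\T^n)$. Then there are $V_0\in\cZ$, $A>0$ and $\eta_0\in(0,1/2)$ such that the map $g$ of every $(\omega,D)$-torus of $f_{V_0}$ has the following properties.
\begin{enumerate}
\item It is uniquely ergodic.
\item Let $0<\eta\leq\eta_0$, and let $\bx=(x_0,\dots,x_T)$ be an orbit segment of $g$ with $T\geq\eta^{-A}$ or $\Delta(\bx)\leq\eta^A$. Then $\{x_0,\dots,x_{T-1}\}+\Z^n$ meets every ball of radius $\eta$.
\end{enumerate}
\end{Pro}

The hypothesis gives a smooth $V_*$, an integer $s>n/2+2$ and $r>0$ such that $\cZ$ contains every smooth $V$ with $\|V-V_*\|_s<r$. Since $H^s$ embeds in $C^2$ and $\cZ$ is closed,
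$$\cB:=\{V\in H^s(\T^n):\|V-V_*\|_s\leq r\}\subseteq\cZ.$$
Lemma \ref{compact} provides one $\Lambda$ for all $V\in\cB$. In this section, $C$ denotes positive constants which depend only on $h,\omega,D$ and $\cB$.

The first lemma is a quantitative form of Ma\~n\'e's argument \cite{Ma} that generic potentials have a unique minimizing measure. The potential $V_0$ is found by a quadratic penalization, as in the smooth variational principle \cite{BP}.

\begin{Lem}\label{equi}
There are $V_0\in\cB$ with $\|V_0-V_*\|_s\leq r/2$ and a probability measure $\mu$ on $\T^n$ with the following properties. The measure $\mu$ is the only invariant probability measure of each $(\omega,D)$-torus of $f_{V_0}$. For every segment $\bx=(x_0,\dots,x_T)$ and every $\varphi\in H^s(\T^n)$,
\begin{equation}\label{eq}
\Big|\frac1T\sum_{t=0}^{T-1}\varphi(x_t)-\int\varphi\,d\mu\Big|\leq C\sqrt{E(\bx)}\,\|\varphi\|_s,
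\end{equation}
where
$$E(\bx)=\frac1T\Big(\max\{h_{V_0}(\bx)-T\beta(V_0),0\}+\Delta(\bx)\Big).$$
\end{Lem}
\begin{proof}
The ball $\cB$ is weakly compact, and $\beta$ is weakly continuous on it because $H^s$ embeds compactly in $C^0$. So for every $K>0$ the function $\beta(V)+K\|V-V_*\|_s^2$ attains its minimum on $\cB$, at some $V_0$. We have
$$K\|V_0-V_*\|_s^2\leq\beta(V_*)-\beta(V_0)\leq C\|V_0-V_*\|_s.$$
Fix $K$ so large that this forces $\|V_0-V_*\|_s\leq r/2$. For $\|W\|_s\leq r/2$, minimality gives
\begin{equation}\label{quad}
\beta(V_0+W)\geq\beta(V_0)+\ell(W)-K\|W\|_s^2,\qquad\ell(W):=-2K\langle V_0-V_*,W\rangle_s.
\end{equation}
Let $\mu$ be any invariant probability measure of an $(\omega,D)$-torus of $f_{V_0}$. By \eqref{upper} and \eqref{quad}, $\ell(W)-K\|W\|_s^2\leq\int W\,d\mu$. Replacing $W$ by $\pm\tau W$ and letting $\tau\to0$, we find $\ell(W)=\int W\,d\mu$. This determines $\mu$.

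Now apply \eqref{lower} to $V_0+W$ and use \eqref{quad}:
$$\frac1T\sum_{t=0}^{T-1}W(x_t)-\int W\,d\mu\geq-K\|W\|_s^2-\Lambda E(\bx).$$
With $W=\pm\tau\varphi/\|\varphi\|_s$ and $0<\tau\leq r/2$, the left side of \eqref{eq} is at most $(K\tau+\Lambda E(\bx)/\tau)\|\varphi\|_s$. If $0<E(\bx)\leq r^2/4$, take $\tau=\sqrt{E(\bx)}$. If $E(\bx)=0$, let $\tau\to0$. If $E(\bx)>r^2/4$, then \eqref{eq} follows from $\|\varphi\|_{C^0}\leq C\|\varphi\|_s$.
\end{proof}

We next show that $\mu$ gives polynomial mass to every ball. If a ball had very small mass, we could place many different patterns of bumps in it without changing $\beta$ appreciably. The tori of these potentials would have to compensate for the bumps through their classes $c$, and $n$ parameters are too few for this. A dimension count against the cohomology also appears in the work of Bernard and Contreras \cite{BC}.

Our count uses the sunflower lemma of Erd\H{o}s and Rado \cite{ER}: \emph{a family of more than $J!\,(p-1)^J$ sets of cardinality $J$ contains $p$ sets whose pairwise intersections are all equal.}

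Fix a smooth $\chi:\R^n\to[0,1]$ which equals $1$ on $B(0,1/2)$ and is supported in $B(0,1)$. For $\rho<1/2$, let $\chi_{z,\rho}$ be the periodization of $x\mapsto\chi((x-z)/\rho)$. Then $\|\chi_{z,\rho}\|_s\leq C\rho^{-s}$. In the next two proofs, balls are regarded as subsets of $\T^n$.

\begin{Lem}\label{mass}
There is $A_0>0$ such that $\mu(B(z,\eta))\geq\eta^{A_0}$ for all $z\in\T^n$ and all sufficiently small $\eta$, uniformly in $z$.
\end{Lem}
\begin{proof}
Put $\kappa=(s+1)(s+4)+1$ and $J=n\kappa+1$. For small $\eta$ define
\begin{gather*}
a=\eta^{s+1},\qquad N=\lceil\eta^{-s-2}\rceil,\qquad\rho=\eta^{s+4},\qquad b=\rho^{s+1},\\
\lambda=b\eta=\eta^\kappa,\qquad T=\lceil\lambda^{-2(n+s)-1}\rceil.
\end{gather*}
Let $\varepsilon=\mu(B(z,\eta))$. It suffices to show that $\varepsilon>\lambda/T$ for small $\eta$. Suppose that $\varepsilon\leq\lambda/T$.

\medskip\noindent\textbf{Step 1. A family of potentials.}
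Since $N\rho\leq2\eta^2$, we can choose $N$ disjoint balls $B_i=B(z_i,\rho)$ inside $B(z,\eta/2)$. For each $S\subseteq\{1,\dots,N\}$ of cardinality $J$, let
$$W_S=a\chi_{z,\eta}+b\sum_{i\in S}\chi_{z_i,\rho}.$$
Then $\|W_S\|_s\leq C\eta$, so $V_0+W_S\in\cB$. Choose an $(\omega,D)$-torus for this potential, with data $c_S,u_S,g_S$, and let $\beta_S=\beta(V_0+W_S)$. The function $W_S$ takes values in $[0,1]$ and vanishes outside $B(z,\eta)$. Hence \eqref{upper} and the monotonicity of $\beta$ give
\begin{equation}\label{betaS}
\beta(V_0)\leq\beta_S\leq\beta(V_0)+\varepsilon.
\end{equation}
The ball $\{|c|\leq\Lambda\}$ is covered by at most $C\lambda^{-n}$ sets of diameter $\lambda$. So there is a family $\cF$ of sets $S$ such that
\begin{equation}\label{family}
\#\cF\geq C^{-1}\lambda^n\binom NJ,\qquad|c_S-c_{S'}|\leq\lambda\quad\text{for all }S,S'\in\cF.
\end{equation}

\medskip\noindent\textbf{Step 2. Orbits of the perturbed tori.}
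Let $\bx=(x_0,\dots,x_\tau)$ be an orbit segment of $g_S$. By \eqref{orbit} and \eqref{betaS},
$$h_{V_0}(\bx)+\sum_{t=0}^{\tau-1}W_S(x_t)\leq\tau\beta(V_0)+\tau\varepsilon+C.$$
Since $W_S\geq0$, and $h_{V_0}(\bx)\geq\tau\beta(V_0)-C$ by \eqref{lower}, we obtain
\begin{equation}\label{visits}
E(\bx)\leq\varepsilon+\frac C\tau,\qquad\sum_{t=0}^{\tau-1}W_S(x_t)\leq\tau\varepsilon+C.
\end{equation}

By Fubini's theorem there is $w\in\T^n$ with $\mu(B(w,\lambda/2))\geq C^{-1}\lambda^n$. Take $\tau=T$ and $\varphi=\chi_{w,\lambda}$ in \eqref{eq}. The right side is at most $CT^{-1/2}\lambda^{-s}\leq C\lambda^{n+1/2}$, which is less than $\int\varphi\,d\mu$ for small $\eta$. Therefore any $T$ consecutive points of a $g_S$-orbit include a point of $B(w,\lambda)$.

For $S\in\cF$ and $i\in S$, let $(x_t)_{t\in\Z}$ be the $g_S$-orbit with $x_0=z_i$. Choose times $-T\leq t_-<0<t_+\leq T$ at which it lies in $B(w,\lambda)$, and define
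$$R(S,i)=\{j:\ x_t\in B_j\text{ for some }t_-\leq t<t_+\}.$$
On each $B_j$ we have $W_S\geq a$. So \eqref{visits} gives $\#R(S,i)\leq M$, for an integer $M\leq C/a$ independent of $S$ and $i$.

\medskip\noindent\textbf{Step 3. Comparison of two tori.}
We claim that
\begin{equation}\label{claim}
R(S,i)\cap(S'\setminus S)\neq\emptyset\qquad\text{whenever }S,S'\in\cF\text{ and }i\in S\setminus S'.
\end{equation}
Sum \eqref{cal} along $(x_{t_-},\dots,x_{t_+})$, once for the torus of $S$, where it is an equality, and once for the torus of $S'$. Let $\tau=t_+-t_-$ and $v=u_S-u_{S'}$. Subtracting, we get
\begin{align*}
\sum_{t=t_-}^{t_+-1}(W_S-W_{S'})(x_t)\leq{}&\tau(\beta_S-\beta_{S'})+(c_S-c_{S'})\cdot(x_{t_+}-x_{t_-}-\tau\omega)\\
&+v(x_{t_+})-v(x_{t_-}).
\end{align*}
By \eqref{betaS}, \eqref{family} and \eqref{bmm}, the right side is at most $2T\varepsilon+D\lambda+4\Lambda\lambda\leq Cb\eta$. This is less than $b$ for small $\eta$. On the left side, the term $t=0$ equals $b$. So some term is negative, and the corresponding $x_t$ lies in a ball $B_j$ with $j\in S'\setminus S$. This proves \eqref{claim}.

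\medskip\noindent\textbf{Step 4. Counting.}
Suppose that $\#\cF>J!\,(M+1)^J$. By the sunflower lemma, $\cF$ contains distinct sets $S_0,\dots,S_{M+1}$ whose pairwise intersections all equal one set $S_*$. Pick $i\in S_0\setminus S_*$. By \eqref{claim}, $R(S_0,i)$ meets each of the $M+1$ disjoint sets $S_l\setminus S_*$, $1\leq l\leq M+1$. This contradicts $\#R(S_0,i)\leq M$.

Hence $\#\cF\leq J!\,(M+1)^J$. Since $\binom NJ\geq(N/J)^J$ and $J$ is fixed, \eqref{family} yields
$$\eta^{n\kappa}=\lambda^n\leq C\Big(\frac{M+1}N\Big)^J\leq C\eta^J=C\eta^{n\kappa+1}.$$
This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $V_0$ from Lemma \ref{equi}, which gives (1). Let $A=2(A_0+s)+1$. By \eqref{orbit}, an orbit segment $\bx$ as in (2) satisfies $E(\bx)\leq C\Delta(\bx)/T\leq C\eta^A$. By \eqref{eq} and Lemma \ref{mass}, for every $z$,
$$\frac1T\sum_{t=0}^{T-1}\chi_{z,\eta}(x_t)\geq(\eta/2)^{A_0}-C\eta^{A_0+1/2}.$$
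The right side is positive when $\eta\leq\eta_0$, for a suitable $\eta_0$.
\end{proof}

\section{Main results}
\subsection{Twist maps in any dimension}
We say that $\Phi$ is \emph{H\"older at} $z$ if $|\Phi(x)-\Phi(z)|\leq C|x-z|^\gamma$ for $x$ near $z$, with some $C,\gamma>0$.

\begin{The}\label{main1}
Let $n\geq1$, let $h$ satisfy \textup{(H1)--(H3)}, and let $\omega\in\R^n$.
\begin{enumerate}
\item If $\omega$ is tower Liouville, then for all $V$ in a residual subset of $C^\infty(\T^n)$ the map $f_V$ has no $\omega$-torus.
\item If $\omega$ is Liouville, then for all $V$ in a residual subset of $C^\infty(\T^n)$ the map $f_V$ has no $\omega$-torus with a semi-conjugacy that is H\"older at some point.
\end{enumerate}
\end{The}

\begin{Rem}
\begin{enumerate}
\item In particular, these tori can be removed by potentials that are arbitrarily small in the $C^\infty$ topology. The set of admissible vectors does not depend on $h$.
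\item The arithmetic condition in (2) is optimal. If $\omega$ is Diophantine and $h=\frac12|x'-x|^2$, the KAM theorem (see for instance \cite{GL}) gives an $\omega$-torus with a $C^1$ conjugacy for every $V$ near $0$ in $C^\infty(\T^n)$.
\item For $n=1$ and irrational $\omega$, a monotone semi-conjugacy always exists, and it is differentiable almost everywhere. So (2) gives a new proof of Mather's theorem \cite{M88}.
\end{enumerate}
\end{Rem}

The proof needs two lemmas. In both, $g$ is a homeomorphism of $\R^n$ which commutes with integer translations.

\begin{Lem}\label{return}
Let $B\subseteq\R^n$ be a ball and $T\geq1$. Suppose that for every $x\in\R^n$ there is $0\leq t\leq T$ with $g^t(x)\in B+\Z^n$. Let $k\in\Z^n\setminus\{0\}$ satisfy $T\|k\cdot\omega\|\leq1/4$. Then there are $x\in B$, $0\leq t\leq T$ and $m\in\Z^n$ such that
$$g^t(x)\in B+m,\qquad|k\cdot(m-t\omega)|\geq3/4.$$
\end{Lem}
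\begin{proof}
Let $k_0$ be an integer nearest to $k\cdot\omega$. For $j\in\Z$, let $O_j$ be the union of the sets $g^{-t}(B+m)$ with $0\leq t\leq T$ and $k\cdot m-tk_0=j$. These open sets cover $\R^n$. Since $O_j+m=O_{j+k\cdot m}$, at least two of them are non-empty. As $\R^n$ is connected, there is a point $y\in O_{j_1}\cap O_{j_2}$ with $j_1\neq j_2$.

Write $g^{t_l}(y)\in B+m_l$ with $k\cdot m_l-t_lk_0=j_l$ for $l=1,2$, and assume $t_1\leq t_2$. Put $x=g^{t_1}(y)-m_1$, $t=t_2-t_1$ and $m=m_2-m_1$. Then $x\in B$, $g^t(x)\in B+m$, and
\[|k\cdot(m-t\omega)|\geq|j_2-j_1|-T\|k\cdot\omega\|\geq3/4.\qedhere\]
\end{proof}

The second lemma is a finite version of the oscillation argument of Gottschalk and Hedlund \cite{GH}.

\begin{Lem}\label{tower}
Suppose that $g$ is $\Lambda$-Lipschitz with $\Lambda\geq1$, and satisfies \eqref{bmm} and conclusion \textup{(2)} of Proposition \ref{key}. Then $\omega$ is not tower Liouville.
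\end{Lem}
\begin{proof}
Fix $k\in\Z^n\setminus\{0\}$ and define
$$\sigma_t(x)=k\cdot(g^t(x)-x-t\omega),\qquad M(T)=\max\{|\sigma_t(x)|:x\in\R^n,\ 0\leq t\leq T\}.$$
Each $\sigma_t$ is periodic, $\sigma_{t+t'}(x)=\sigma_t(x)+\sigma_{t'}(g^t(x))$, and $0\leq M(T)\leq D|k|$. For an integer $T\geq0$ put
$$\eta(T)=\frac{\eta_0}{32|k|\Lambda^T},\qquad\tau(T)=\lceil\eta(T)^{-A}\rceil.$$
We claim that
\begin{equation}\label{gain}
\tau(T)\|k\cdot\omega\|\leq\tfrac14\quad\Longrightarrow\quad M(T+\tau(T))\geq M(T)+\tfrac12.
\end{equation}

Choose $z$ and $t_0\leq T$ such that $\sigma:=\sigma_{t_0}(z)$ has modulus $M(T)$. Let $B=B(z,\eta(T))$. On $B+\Z^n$ we have
$$|\sigma_{t_0}-\sigma|\leq|k|(\Lambda^T+1)\eta(T)\leq\tfrac1{16}.$$
Lemma \ref{return} gives $x\in B$ and $t\leq\tau(T)$ with $g^t(x)\in B+\Z^n$, such that $\theta:=\sigma_t(x)$ satisfies $|\theta|\geq\frac34-2|k|\eta(T)\geq\frac{11}{16}$. Consequently
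$$|\sigma_{t+t_0}(x)-(\sigma+\theta)|\leq\tfrac1{16},\qquad|\sigma_{t_0}(x)-\sigma_t(x)-(\sigma-\theta)|\leq\tfrac1{16}.$$
Both $|\sigma_{t+t_0}(x)|$ and $|\sigma_{t_0}(x)-\sigma_t(x)|$ are at most $M(T+\tau(T))$. Since $\max|\sigma\pm\theta|=|\sigma|+|\theta|$, this proves \eqref{gain}.

Let $T_0=0$, $T_{j+1}=T_j+\tau(T_j)$ and $J=\lfloor2D|k|\rfloor$. If the hypothesis of \eqref{gain} held at $T_0,\dots,T_J$, we would have $M(T_{J+1})\geq(J+1)/2>D|k|$. So it fails for one of them, and
$$\|k\cdot\omega\|>\frac1{4T_{J+1}}.$$
Finally, $T_{j+1}+|k|\leq\exp(C(T_j+|k|))$ with $C$ independent of $j$ and $k$. For a large constant $C_1$, the numbers $X_j=T_j+|k|+C_1$ therefore satisfy $X_{j+1}\leq\exp\exp X_j$. Since $X_0\leq\tow(\lceil|k|+C_1\rceil)$, it follows that $4T_{J+1}\leq\tow(N\lceil|k|\rceil)$ for an integer $N$ independent of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
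(1) For each integer $D\geq1$, the set $\cT_D(\omega)\cap C^\infty(\T^n)$ is closed by Lemma \ref{compact}. If it had an interior point, Proposition \ref{key} and Lemma \ref{tower} would show that $\omega$ is not tower Liouville. So all these sets are nowhere dense, and the complement of their union is residual.

(2) For an integer $D\geq1$, let $\cZ_D$ be the set of $V\in C^2(\T^n)$ for which there are an $(\omega,D)$-torus of $f_V$ and a point $z\in[0,1]^n$ such that
\begin{equation}\label{holder}
x\in B(z,\eta),\quad g^t(x)\in B(z,\eta)+m\quad\Longrightarrow\quad|m-t\omega|\leq D\eta^{1/D}
\end{equation}
for all $0<\eta<1$, $t\geq0$ and $m\in\Z^n$. The balls are open, so \eqref{holder} passes to limits $g_j\to g$, $z_j\to z$. By Lemma \ref{compact}, $\cZ_D$ is closed.

Suppose that an $\omega$-torus of $f_V$ has a semi-conjugacy $\Phi$ which is H\"older at a point $z$. We may take $z\in[0,1]^n$. Since $t\omega-m=\Phi(g^t(x)-m)-\Phi(x)$, we have $V\in\cZ_D$ for large $D$. It therefore suffices to show that no $\cZ_D$ contains a non-empty open subset of $C^\infty(\T^n)$.

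If $\cZ_D$ did, Proposition \ref{key} would give a torus whose map satisfies both \eqref{holder} and conclusion (2) of that proposition. Given $k\neq0$, put
$$\eta=\eta_0(2D|k|)^{-D},\qquad T=\lceil\eta^{-A}\rceil,\qquad B=B(z,\eta).$$
By \eqref{holder}, every return to $B$ satisfies $|k\cdot(m-t\omega)|\leq1/2$. Lemma \ref{return} then forces
$$\|k\cdot\omega\|>\frac1{4T}\geq\gamma|k|^{-AD},$$
with $\gamma>0$ independent of $k$. So $\omega$ is Diophantine, a contradiction.
\end{proof}

\subsection{Four-dimensional twist maps}
When $n=2$, plane topology allows a polynomial condition on $\omega$ with no regularity assumption on the dynamics.

\begin{The}\label{main2}
Let $n=2$, let $h$ satisfy \textup{(H1)--(H3)}, and let $\omega\in\R^2$ be simultaneously Liouville. Then for all $V$ in a residual subset of $C^\infty(\T^2)$ the map $f_V$ has no $\omega$-torus.
\end{The}

We use Brouwer's free disc lemma \cite[Proposition 1.3]{Fr}: \emph{if $G$ is an orientation-preserving homeomorphism of $\R^2$ without fixed points, and $U$ is an open disc with $G(U)\cap U=\emptyset$, then $G^j(U)\cap U=\emptyset$ for all $j\geq1$.} Related displacement estimates for area-preserving pseudo-rotations are in \cite{WZ}.

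\begin{proof}[Proof of Theorem \ref{main2}]
As before, it suffices to show that no $\cT_D(\omega)$ contains a non-empty open subset of $C^\infty(\T^2)$. Suppose that one does, and take $g$, $A$, $\eta_0$ from Proposition \ref{key}. For large $N$, choose $q\geq2$ and $p\in\Z^2$ with $|q\omega-p|<\delta:=q^{-N}$. Below, $C$ does not depend on $N$.

Let $G=g^q-p$. This homeomorphism is at bounded distance from the identity, so it preserves orientation. By \eqref{bmm}, the points $G^j(0)$ with $0\leq j\leq1/\delta$ have norm at most $D+1$. By comparing areas, two of them with different indices lie in a disc $U$ of radius $C\sqrt\delta$. The free disc lemma shows that either $G$ has a fixed point or $G(U)$ meets $U$. In both cases there is $x$ with
$$|g^q(x)-x-p|\leq C\sqrt\delta.$$
The orbit segment $\bx=(x,g(x),\dots,g^q(x))$ thus has $\Delta(\bx)\leq C\sqrt\delta$.

Put $\eta=\eta_0/q$. The discs of radius $\eta$ centred at the first $q$ points of $\bx$ have total area less than $1$. So these points miss some ball of radius $\eta$ in $\T^2$. By Proposition \ref{key}(2), $\Delta(\bx)>\eta^A$, that is,
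$$Cq^{-N/2}>\eta_0^Aq^{-A}.$$
Since $q\geq2$, this is false for large $N$.
\end{proof}

\section{Applications}
Proposition \ref{key} also restricts the dynamics on the tori that do exist. The next theorem is a generic form of Denjoy's theorem in any dimension. It involves no arithmetic condition.

\begin{The}\label{denjoy}
Let $h$ satisfy \textup{(H1)--(H3)} and let $\omega\in\R^n$. For all $V$ in a residual subset of $C^\infty(\T^n)$, every $\omega$-torus of $f_V$ is minimal, is uniquely ergodic, and has a semi-conjugacy to the translation by $\omega$.
\end{The}
\begin{proof}
Let $B$ range over a countable base of balls of $\T^n$, let $\varphi$ range over a countable dense subset of $C^0(\T^n)$, and let $D,j\geq1$ be integers. Define two kinds of subsets of $\cT_D(\omega)$:
\begin{itemize}
\item $\cZ_{D,B}$ consists of the potentials with an $(\omega,D)$-torus on which some forward orbit avoids $B$;
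\item $\cZ_{D,\varphi,j}$ consists of the potentials with an $(\omega,D)$-torus carrying two invariant probability measures whose integrals of $\varphi$ differ by at least $1/j$.
\end{itemize}
These sets are closed, by Lemma \ref{compact} and the compactness of $\T^n$ and of its set of probability measures. By Proposition \ref{key}, none of them contains a non-empty open subset of $C^\infty(\T^n)$. Outside their union, every $\omega$-torus is minimal and uniquely ergodic.

The Gottschalk--Hedlund theorem \cite{GH} states that a continuous function with bounded Birkhoff sums over a minimal homeomorphism of a compact metric space is a continuous coboundary. By \eqref{bmm}, it gives a continuous periodic $\phi$ with $g(x)-x-\omega=\phi(x)-\phi(g(x))$. Then $\Phi=\mathrm{id}+\phi$ is a semi-conjugacy.
\end{proof}

\begin{Cor}
For all $V$ in a residual subset of $C^\infty(\T^n)$, the set of $\omega\in\R^n$ for which $f_V$ has an $\omega$-torus is meagre.
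\end{Cor}
\begin{proof}
Rational vectors are tower Liouville. By Theorem \ref{main1}(1), there is a residual set of $V$ for which $f_V$ has no $\omega$-torus with $\omega\in\Q^n$. For such $V$ and each integer $D$, the set $\{\omega:V\in\cT_D(\omega)\}$ is closed by Lemma \ref{compact} and disjoint from $\Q^n$. It is therefore nowhere dense.
\end{proof}

\end{document}
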